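# Almost Sure and Uniform Stabilization of Thompson Sampling by Null Hypothesis Bayesian Response-Adaptive Randomization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The randomization probabilities of Thompson sampling do not settle when the best treatments are equally effective, and standard confidence intervals can then fail. Pawel and Held counter this by giving prior probability to the null hypothesis that all groups are equal. Their asymptotic result is convergence in probability to equal randomization, under that hypothesis and a normal model. We determine the behavior of the method at every parameter value of a one-parameter exponential family, including the binomial model. Under the null, convergence is almost sure, and we find its exact rate and limit law. With a unique best group, the method attains the Lai–Robbins bound. In all remaining cases its randomization probabilities almost surely have no limit. Giving prior probability to every possible set of best groups removes this exception. The resulting design converges and attains the Lai–Robbins bound at every parameter value, and its Wald intervals are asymptotically exact uniformly over compact parameter sets, with no condition on the gaps between groups. For two groups, this design is the original method.

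## 1 Introduction

Response-adaptive randomization (RAR) uses the outcomes of earlier patients to steer later ones toward better treatments. Thompson sampling (Thompson, 1933) does so by sending each patient to a group with the posterior probability that this group is best. In standard models it attains the lower bound of Lai and Robbins (1985) on the number of patients given inferior treatments (Kaufmann et al., 2012). When several groups share first place, however, its sample sizes remain random on the scale of the whole trial (Kalvit and Zeevi, 2021; Han, 2026). The design then lacks *stability* (Lai and Wei, 1982), the concentration of sample sizes that justifies Wald intervals.

Recent remedies give up some patient benefit. Halder et al. (2025) inflate the sampling variance. Yan and Zhong (2026) prove stability at each fixed parameter, for any number of tied groups, using either inflation or an added bonus. Both devices multiply the inferior sample sizes by a factor that tends to infinity. Predictive Thompson sampling (Cuonzo et al., 2026) is Bayesian and covers exponential families, but assigns a positive fraction of all patients to inferior groups. Stability across all gap sizes is known to be compatible with the Lai–Robbins bound for a deterministic upper confidence bound rule with normal outcomes (Han et al., 2024).

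Pawel and Held (2025) change only the prior. They add a point null hypothesis $H_0$ of equal effectiveness, under which patients are randomized equally. For a normal model they derive convergence in probability to equal randomization under $H_0$. They leave the binomial model open and support convergence under the alternative by simulation. One step of their argument gives the effect estimate its fixed-design mean and variance conditionally on the realized sample sizes. Adaptive allocation does not guarantee this, and we do not use it.

Here we develop the asymptotic theory over the whole parameter space. The randomization probabilities converge if and only if the prior gives positive probability to the true set of best groups. This suggests giving positive probability to every such set. The resulting design is exact posterior sampling, needs no tuning to the trial size, is uniformly stable, and loses no patient benefit to first order.

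Section 2 defines the designs and states the results. Sections 3 and 4 apply them to normal and binary outcomes, and Section 5 discusses their limits. The appendices contain the proofs.

## 2 Null hypothesis Bayesian RAR with ties

Let $G=\{0,1,\dots,K\}$ index a control group and $K\ge1$ treatment groups, and put $m=K+1$. Outcomes in group $j$ have density $\exp\{\theta_jy-A(\theta_j)\}$ from a nondegenerate exponential family, with $\theta_j$ in an open interval $\Theta$. Larger means are better. The Kullback–Leibler divergence is
$$d(x,x')=A(x')-A(x)-A'(x)(x'-x).$$
Write $\theta^*=\max_j\theta_j$ and $d_j=d(\theta_j,\theta^*)$. Let $B=\{j:\theta_j=\theta^*\}$ be the set of best groups, and let $b=|B|$.

For nonempty $S\subseteq G$, consider the hypothesis
$$H_S:\ \text{the groups in $S$ share a parameter $t$, and every other group has a parameter $x_j<t$.}$$
The prior is a mixture over a family $\mathcal S$ of such sets. Let $g_S(t,x)$ be the density of component $S$, including its mixture weight. We study two families.

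- In the **global design**, $\mathcal S$ consists of the singletons and $G$. This is the method of Pawel and Held, with $H_0=H_G$.
- In the **complete design**, $\mathcal S$ consists of all nonempty sets.

They coincide for $K=1$. Priors on patterns of equality are familiar from multiple comparisons (Gopalan and Berry, 1998), and Hong et al. (2022) study Thompson sampling with mixture priors.

After a fixed burn-in of $n_0\ge0$ patients per group, patient $n+1$ is allocated according to
$$\boldsymbol\pi(n)=\sum_{S\in\mathcal S}P_S(n)\,u_S .$$
Here $P_S(n)$ is the posterior probability of $H_S$ after $n$ outcomes, and $u_S$ is the uniform probability vector on $S$. The sample sizes are $N_j(n)$.

Throughout, we assume the following about the prior.

**Assumption.** Each $g_S$, $S\in\mathcal S$, is continuous and positive on $\{(t,x):t,x_j\in\Theta,\ x_j\le t\}$. Moreover, $g_S(t,x)\le h(t)\prod_{j\notin S}h(x_j)$ for a continuous function $h$. Either $h$ is integrable, or the outcomes are normal with unit variance, $h$ is constant and $n_0\ge1$.

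This allows dependent priors and covers the normal and beta priors of Pawel and Held.

### 2.1 Asymptotic randomization probabilities

**Theorem 1.** *Fix any $\theta\in\Theta^m$.*

*(a) Suppose $B\in\mathcal S$. Then almost surely $\boldsymbol\pi(n)\to u_B$, and*
$$P_S(n)=n^{-(b-|S|)/2+o(1)}\qquad(S\in\mathcal S,\ S\subsetneq B),$$
$$\pi_i(n)=n^{-1+o(1)},\qquad \frac{N_i(n)}{\log n}\to\frac1{d_i}\qquad(i\notin B).$$
*Furthermore, $\mathbb E N_i(n)/\log n\to1/d_i$ for $i\notin B$.*

*(b) Suppose $B\notin\mathcal S$, so that the design is global and $2\le b\le K$. Then almost surely $\boldsymbol\pi(n)$ has no limit. Neither $\boldsymbol\pi(n)$ nor $N(n)/n$ converges to $u_B$ in probability. If exactly one group $i$ is inferior, then $N_i(n)/\log n\to(K+1)/(2d_i)$ almost surely.*

The constant $1/d_i$ is optimal. Any design with subpolynomial expected inferior sample sizes at every $\theta$ has $\liminf\mathbb EN_i(n)/\log n\ge1/d_i$ (Lai and Robbins, 1985). The complete design therefore converges and is first-order optimal everywhere. The global design fails when, for example, two treatments are equally good and both beat the control. In that three-group trial the control receives $3/2$ times the optimal number of patients.

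### 2.2 The exact rate under the null hypothesis

For $z\in\mathbb R^m$, let $Q(z)=\sum_j(z_j-\bar z)^2$. Let $p_i(z)$ be the probability that coordinate $i$ of a $\mathrm N_m(z,I)$ vector is the largest.

**Theorem 2.** *Consider the global design with $\theta_j=\theta^*$ for all $j$. Suppose that the singleton densities have a common value $g_1$ at this point, as they do when they are restrictions of one slab. Put $v=A''(\theta^*)$ and*
$$\kappa=\frac{g_1}{g_G(\theta^*)}\,m^{m/2}\Big(\frac{2\pi}{v}\Big)^{K/2}.$$
*Then, with $Z\sim\mathrm N_m(0,I)$,*
$$n^{K/2}\{\boldsymbol\pi(n)-u_G\}\ \xrightarrow{d}\ \kappa\,e^{Q(Z)/2}\{p(Z)-u_G\}.$$
*For every nondecreasing sequence $\psi(n)\to\infty$, almost surely*
$$\limsup_{n\to\infty}\frac{n^{K/2}\|\boldsymbol\pi(n)-u_G\|}{\psi(n)}=0\ \text{ or }\ \infty$$
*according as $\sum_n\{\log\psi(n)\}^{K/2}/\{n\psi(n)\}$ converges or diverges.*

In particular, the almost sure bound $O\{n^{-K/2}\log n\,(\log\log n)^{\gamma}\}$ holds exactly when $\gamma>K/2+1$.

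### 2.3 Uniformly valid confidence intervals

Results at fixed parameters can mislead for spike-and-slab priors. The difficult effects are those that shrink with $n$ and lie near the threshold where the posterior leaves a spike. The next theorem includes them.

**Theorem 3.** *Consider the complete design and a compact interval $\Theta_0\subset\Theta$. There are deterministic numbers $\nu_j(\theta,n)$, tending to infinity uniformly on $\Theta_0^m$, such that for every $\delta>0$ and every $j$,*
$$\sup_{\theta\in\Theta_0^m}\mathbb P_\theta\Big(\Big|\frac{N_j(n)}{\nu_j(\theta,n)}-1\Big|>\delta\Big)\to0 .$$
*Let $\hat\theta_j$ be the maximum likelihood estimates. For every nonzero $\lambda\in\mathbb R^m$,*
$$\sup_{\theta\in\Theta_0^m}\ \sup_{z\in\mathbb R}\ \Bigg|\,\mathbb P_\theta\Bigg(\frac{\sum_j\lambda_j(\hat\theta_j-\theta_j)}{\big[\sum_j\lambda_j^2/\{N_jA''(\hat\theta_j)\}\big]^{1/2}}\le z\Bigg)-\Phi(z)\Bigg|\to0 .$$
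*The same holds for the Wald statistic of any nonzero linear combination of the means.*

For $K=1$, the worse group $j$ has the explicit sample size
$$\nu_j=\min\Big\{\frac n2,\ \frac{\log\max(1/d_j,\ n\sqrt{d_j})}{d_j}\Big\},\tag{1}$$
read as $n/2$ when $d_j=0$. This formula connects equal randomization with the Lai–Robbins allocation.

## 3 Normal outcomes

Scale the outcomes to have known variance one. Pawel and Held assign a $\mathrm N_K(\mu,\mathcal T)$ slab to the differences from control and use the likelihood of the estimated differences. This is equivalent to a flat prior on the control mean, so that
$$g_G=\Pr(H_0),\qquad g_{\{i\}}=\{1-\Pr(H_0)\}\,\mathrm N_K(x_1-x_0,\dots,x_K-x_0\mid\mu,\mathcal T).$$
These functions are bounded, so the Assumption holds when $0<\Pr(H_0)<1$ and $n_0\ge1$. For $K=1$, $\Pr(H_0)=1/2$ and a $\mathrm N(0,\tau^2)$ slab, Theorem 2 reads
$$\sqrt n\,\{\pi_1(n)-1/2\}\xrightarrow{d}\frac2\tau\,e^{Z^2/2}\{\Phi(Z)-1/2\},\qquad Z\sim\mathrm N(0,1).$$
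A complete design is given by $g_S=q_S\prod_{j\notin S}\mathrm N(t-x_j\mid0,\tau^2)$ with any weights $q_S>0$.

The almost sure statements of Theorem 1(a) do not need the normal model to be true. They hold for any outcome distributions with means $\theta_j$ and finite variances (Appendix B.4).

## 4 Binary outcomes

Here $\theta_j$ is the log odds of the success probability $p_j$. On this scale a beta density is proportional to $p^\alpha(1-p)^\beta$. Any finite collection of beta priors therefore satisfies the Assumption, with no burn-in. For uniform priors and a common success probability $p$, the constant in Theorem 2 is
$$\kappa=\frac{1-\Pr(H_0)}{\Pr(H_0)}\,m^{m/2}\{2\pi p(1-p)\}^{K/2}.$$

The complete design needs only one-dimensional integrals. Suppose there are $y_j$ successes among $n_j$ patients, with totals $y_S$ and $n_S$ over $S$. Uniform priors and weights $q_S>0$ give
$$P_S\propto q_S\int_0^1p^{y_S}(1-p)^{n_S-y_S}\prod_{j\notin S}\mathrm B_p(y_j+1,\,n_j-y_j+1)\,dp,$$
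where $\mathrm B_p$ is the incomplete beta function. Theorem 3 justifies the usual intervals for risk differences and log odds ratios, uniformly over success probabilities bounded away from zero and one.

## 5 Discussion

A point mass stabilizes Thompson sampling at the tie that it describes. One global null hypothesis suffices for two groups, while larger trials need the partial ties as well. For $K\ge2$ this has a cost under $H_0$. The posterior mass away from $H_0$ decays like $n^{-1/2+o(1)}$ in the complete design, compared with $n^{-K/2+o(1)}$ in the global design.

The results are asymptotic. We give no rate for the coverage error in Theorem 3, and it may be slow, so a particular trial still needs simulation. That theorem concerns relative fluctuations of the sample sizes and is compatible with the lower bounds on absolute fluctuations of Chen and Lu (2026). We have not treated estimated variances inside the allocation rule, delayed outcomes or time trends.

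## Appendix A. Marginal likelihoods under adaptive allocation

Generate independent outcome sequences $Y_{j,1},Y_{j,2},\dots$ in advance, and give outcome $Y_{j,k}$ to the $k$th patient in group $j$. Allocations use independent randomness. Put
$$M_{j,k}=\sum_{l\le k}\{Y_{j,l}-A'(\theta_j)\},\qquad \ell_{j,k}(x)=\exp\{(x-\theta_j)M_{j,k}-k\,d(\theta_j,x)\}.$$
We omit $k$ when $k=N_j(n)$. The posterior probabilities are proportional to
$$W_S=\int g_S(t,x)\prod_{i\in S}\ell_i(t)\prod_{j\notin S}\ell_j(x_j)\,dx\,dt .$$

Fix a compact interval $\Theta_0\subset\Theta$ containing all $\theta_j$. Choose points $a_1<a_2<\min\Theta_0$ and $\max\Theta_0<a_3<a_4$ in $\Theta$, and let $I=[a_1,a_4]$. The letters $c,C$ denote positive constants. The letter $D\ge1$ denotes a function of the outcome sequences with finite mean, which may change between occurrences. For $x,y,y'\in I$,
$$c(x-y)^2\le d(x,y)\le C(x-y)^2,\qquad d(x,y')\le(1+\epsilon)d(x,y)+C_\epsilon(y-y')^2.\tag{2}$$
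The second inequality follows from $d(x,y')=d(x,y)+\{A'(y)-A'(x)\}(y'-y)+d(y,y')$.

**Counting allocations.** Select times using the outcome sequences and the past allocations. Let $X_n$ count the allocations to a given group at selected times up to $n$, and let $X_n'$ be the sum of the corresponding probabilities. Conditionally on the outcome sequences, $e^{X_n-2X_n'}$ and $e^{X_n'/2-X_n}$ are supermartingales. Ville's inequality gives
$$X_n\le2X_n'+\zeta,\qquad X_n'\le2X_n+\zeta\quad\text{for all }n,\qquad\mathbb P(\zeta>z)\le2e^{-z/2}.\tag{3}$$
Also, $N_j(n)-\sum_{s<n}\pi_j(s)$ is a martingale with bounded increments after the burn-in.

**Lemma 1.** *Let $J\subset\Theta$ be a compact interval not containing $\theta_j$. Let $x$ range over the points that $J$ separates from $\theta_j$ and that are at distance at least $\eta>0$ from $J$. Then*
$$R_j(x)=\sup_{k\ge n_0}\max_{y\in J}\frac{\ell_{j,k}(x)}{\ell_{j,k}(y)}$$
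*satisfies $\mathbb ER_j(x)\le C\rho(x)$, where $\rho\le1$ and $\int h\rho<\infty$. The bound is uniform for $\theta_j$ in a compact interval disjoint from $J$.*

*Proof.* By log-concavity, the maximum is attained at an endpoint $y$ of $J$. Suppose $x<y<\theta_j$; the other case is symmetric. Then $\mathbb E\{\ell_{j,k}(x)/\ell_{j,k}(y)\}=e^{-k\gamma}$, where
$$\gamma=\int_0^{\theta_j-y}\{A'(y+r)-A'(x+r)\}\,dr\ge c .$$
Sum over $k$ and both endpoints. If $h$ is integrable, take $\rho=1$. In the normal case, $\gamma=(\theta_j-y)(y-x)$ and $k\ge1$, so $\rho$ can be taken to decay exponentially. ∎

Suppose the groups in a block $S$ share a coordinate $x$ that ranges over such a set. For all sample sizes and all $y_i\in J$,
$$\int h(x)\prod_{i\in S}\ell_i(x)\,dx\le\Big\{\int h\prod_{i\in S}R_i\Big\}\prod_{i\in S}\ell_i(y_i).$$
We call this *moving the block into $J$*, and we may then average over the $y_i$. The factor in braces has finite mean. Factors for disjoint blocks are independent, so their product also has finite mean.

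Define
$$V_S=\int_{a_2}^{a_4}\prod_{i\in S}\ell_i(t)\prod_{j\notin S}\Big\{\int_{a_1}^t\ell_j\Big\}\,dt .$$
Part (ii) below adapts an idea of Agrawal and Goyal (2017), who compare the chance of an inferior choice with that of a best one through an integrable ratio.

**Lemma 2.** *The following hold simultaneously for all $n$ after the burn-in.*

*(i) $cV_S\le W_S\le DV_S$ for $S\in\mathcal S$, with $c$ and the bound on $\mathbb ED$ uniform over $\theta\in\Theta_0^m$.*

*(ii) For fixed $\theta$, $\sum_{j\in B}\pi_j(n)\ge1/D$.*

*Proof.* With $\Gamma_j(t)=\int_{x<t}h\ell_j$, we have
$$W_S\le\int h(t)\prod_{i\in S}\ell_i(t)\prod_{j\notin S}\Gamma_j(t)\,dt .$$

(i) The lower bound holds because $g_S$ is bounded below on compact sets. For the upper bound, move values $x<a_1$ into an interval inside $(a_1,a_2)$, and values $x>a_3$ into one inside $(\max\Theta_0,a_3)$. This gives
$$\Gamma_j(t)\le D_j\int_{a_1}^{(t\vee a_2)\wedge a_3}\ell_j,\tag{4}$$
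where $D_j$ has finite mean and depends only on sequence $j$. This settles the range $t\in[a_2,a_4]$. For $t<a_2$, move the block $S$ into an interval inside $(a_2,\min\Theta_0)$. For $t>a_4$, move it into one inside $(a_3,a_4)$.

(ii) We may assume $B\ne G$. Choose $\max_{j\notin B}\theta_j<\xi<\xi'<\theta^*$. Put $I_j=[\xi,a_4]$ for $j\in B$ and $I_j=[a_2,\xi]$ otherwise. Each $\theta_j$ is interior to $I_j$, so Lemma 1 gives $\int h\ell_j\le D_j\int_{I_j}\ell_j$.

Let $S\in\mathcal S$ be disjoint from $B$. Consider all of $W_S$ if $|S|=1$, and otherwise its part with $t\notin[a_2,\xi]$. In the latter case, move the block $S$ into an interval inside $(a_2,\xi)$ and average over each coordinate separately. In both cases the contribution is at most
$$D\prod_j\int_{I_j}\ell_j\le CD\sum_{j\in B}W_{\{j\}},$$
because a group in $B$ is largest almost everywhere on $\prod_jI_j$.

There remains the part with $|S|\ge2$ and $t\in[a_2,\xi]$. It arises only in the complete design, so $S\cup B\in\mathcal S$. For $j\in B$ we claim that $\Gamma_j(t)\le D_j\ell_j(t)$. For $x<a_1$, apply Lemma 1 with $J=[a_2,\xi]$. For $a_1\le x\le t$, log-concavity gives
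$$\ell_j(x)/\ell_j(t)\le1+\ell_j(x)/\ell_j(\xi'),$$
and Lemma 1 applies with $J=\{\xi'\}$. This proves the claim. Using (4) for the other groups, this part is at most $DW_{S\cup B}$.

Hence $\sum_{S\cap B=\emptyset}W_S\le D\sum_{S\cap B\ne\emptyset}W_S$. Every set meeting $B$ assigns probability at least $1/m$ to $B$, which proves (ii). ∎

The main tool is an approximation in the style of Schwarz (1978) that holds for arbitrarily unbalanced sample sizes. Write $\bar n=n+1$, $\bar N_j=N_j+1$ and $\bar N_S=\max_{i\in S}\bar N_i$. Define
$$\Lambda_S=\tfrac12\sum_{i\in S}\log\bar N_i-\tfrac12\log\bar N_S,$$
$$\Delta_S=\min_t\Big\{\sum_{i\in S}N_i\,d(\theta_i,t)+\sum_{j\notin S}N_j\,d(\theta_j,t\wedge\theta_j)\Big\}.$$
Choose a minimizer $t_S\in[\min_{i\in S}\theta_i,\theta^*]$. Then $0\le\Lambda_S\le\frac K2\log\bar n$, and $\Delta_S=0$ for $S\subseteq B$. For $j\notin S$, evaluation at $t_S$ gives the inequality in
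$$\Lambda_{S\cup\{j\}}=\Lambda_S+\tfrac12\log\min(\bar N_j,\bar N_S),\qquad\Delta_{S\cup\{j\}}\le\Delta_S+N_jd_j.\tag{5}$$
Finally, put $w_S=W_S\prod_j\bar N_j^{1/2}$, so that $P_S\propto w_S$.

**Lemma 3.** *For every $\epsilon>0$ there is a function $\chi\ge0$ of the outcome sequences such that, for all $S\in\mathcal S$ and all $n$ after the burn-in,*
$$|\log w_S-(\Lambda_S-\Delta_S)|\le\epsilon\Delta_S+\epsilon\log\bar n+\chi .$$
*Moreover, $\mathbb P(\chi>z)\le C_\epsilon e^{-c_\epsilon z}$ uniformly over $\theta\in\Theta_0^m$.*

*Proof.* Let $\zeta_{j,k}=\min(M_{j,k}^2/k,|M_{j,k}|)$, with $\zeta_{j,0}=0$. By (2), for $x\in I$,
$$|(x-\theta_j)M_{j,k}|\le\epsilon k\,d(\theta_j,x)+C_\epsilon\zeta_{j,k}.$$
Bernstein's maximal inequality gives $\mathbb P(\max_{2^r\le k<2^{r+1}}\zeta_{j,k}>z)\le2e^{-cz}$. Summing over $r$ shows that $\sup_k\{C_\epsilon\zeta_{j,k}-\epsilon\log(k+1)\}$ has an exponential tail. So does $\log D$, by Markov's inequality.

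By Lemma 2(i), it therefore suffices to estimate the integral of $e^{-(1\pm\epsilon)\Sigma}$ over the domain of $V_S$. Here $\Sigma=\sum_jN_jd(\theta_j,x_j)$, with $x_i=t$ for $i\in S$. Put $U=e^{\Lambda_S}\prod_j\bar N_j^{-1/2}$.

On this domain $\Sigma\ge\Delta_S$. Gaussian integration using (2) gives
$$\int e^{-(1-\epsilon)\Sigma}\le e^{-(1-2\epsilon)\Delta_S}\int e^{-\epsilon\Sigma}\le C_\epsilon Ue^{-(1-2\epsilon)\Delta_S}.$$
For the lower bound, restrict $t$ to an interval of length $c\bar N_S^{-1/2}$ just above $t_S$. Restrict each $x_j$, $j\notin S$, to an interval of length $c\bar N_j^{-1/2}$ just below $t_S\wedge\theta_j$. This box has volume a constant times $U$. On it, $\Sigma\le(1+\epsilon)\Delta_S+C_\epsilon$ by (2). Rescaling $\epsilon$ completes the proof. ∎

## Appendix B. Asymptotic randomization probabilities

We prove Theorem 1. Constants may now depend on $\theta$. Put $N_B=\sum_{j\in B}N_j$. Lemma 2(ii) and (3) show that almost surely $N_B\ge n/(3D)$ eventually.

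Let $i\in S\setminus B$. Choose $\delta>0$ so that $d(\theta_l,t)\ge(1-\epsilon)d_l$ for all $l\notin B$ and $t\ge\theta^*-\delta$. If $t_S<\theta^*-\delta$, then $\Delta_S\ge cN_B$. Otherwise
$$\Delta_S\ge(1-\epsilon)\sum_{l\in S\setminus B}d_lN_l,\qquad\Lambda_S\le\Lambda_B+\tfrac12\sum_{l\in S\setminus B}\log\bar N_l .$$
Since $\log\bar N_l\le\epsilon d_lN_l+C$, Lemma 3 gives, after rescaling $\epsilon$,
$$w_S\le Ce^\chi\bar n^\epsilon\big\{\bar n^{K/2}e^{-cN_B}+e^{\Lambda_B-(1-\epsilon)d_iN_i}\big\}.\tag{6}$$
The first term is almost surely exponentially small in $n$.

We use the following consequence of (3). Let $\beta\ge0$. Suppose that almost surely, for every $\epsilon>0$ and all large $n$,
$$n^{-\epsilon}\min\{1,n^\beta e^{-(1+\epsilon)d_iN_i}\}\le\pi_i(n)\le n^{\beta+\epsilon}e^{-(1-\epsilon)d_iN_i}+n^{-2}.\tag{7}$$
Then $N_i\sim(1+\beta)\log n/d_i$ almost surely. Indeed, at times when $N_i$ exceeds this value by a fixed factor, the probabilities $\pi_i$ are summable, so only finitely many such allocations occur. If $N_i(n)$ is below it by a fixed factor, then $\pi_i(s)\ge n^{-1+c}$ throughout $[n/2,n]$. By (3), this is impossible for large $n$.

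### B.1 Almost sure convergence

Suppose $B\in\mathcal S$. Lemma 3 gives $w_S=e^{\Lambda_S}n^{o(1)}$ for $S\subseteq B$ in $\mathcal S$. Together with (6), this yields
$$\sum_Sw_S=e^{\Lambda_B}n^{o(1)}.$$
Thus $P_B=n^{o(1)}$, and (3) gives $N_j=n^{1-o(1)}$ for every $j\in B$. Consequently $P_S=n^{-(b-|S|)/2+o(1)}$ for $S\subsetneq B$ in $\mathcal S$.

For $i\notin B$, the upper bound in (7) with $\beta=0$ follows from (6). For the lower bound, take $S=\{i\}$ if $b=1$, and $S=B\cup\{i\}$ otherwise. This set belongs to $\mathcal S$ and satisfies $\Lambda_S\ge\Lambda_B$ and $\Delta_S\le d_iN_i$. Hence (7) holds. It follows that $N_i\sim\log n/d_i$ and $\pi_i=n^{-1+o(1)}$. Thus $P_B\to1$ and $\boldsymbol\pi(n)\to u_B$.

### B.2 Expected sample sizes

Fatou's lemma gives the lower bound. For the upper bound, divide (6) by $w_B\ge e^{\Lambda_B-\chi}\bar n^{-\epsilon}$. For small $\epsilon$ and $s\le n$,
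$$\pi_i(s)\le\min\{1,Ce^{2\chi}(s+1)^Ke^{-cN_B(s)}\}+Ce^{2\chi}\bar n^{2\epsilon}e^{-(1-\epsilon)d_iN_i(s)}.$$
The second term is at most $C/n$ once $N_i(s)$ exceeds
$$k=\frac{(1+2\epsilon)\log\bar n+2\chi}{(1-\epsilon)d_i}.$$

Condition on the outcome sequences. By Lemma 2(ii), the conditional mean of $e^{-cN_B(s)}$ is at most $Ce^{-c's/D}$. The conditional means of the first term therefore sum to at most $\min(n,CD\chi')$, where $\chi'=1+\chi+\log D$. Hence
$$\mathbb EN_i(n)\le\mathbb Ek+C+\mathbb E\min(n,CD\chi').$$
Since $\chi'$ has an exponential tail, for a large constant $C'$ the last term is at most
$$n\,\mathbb P(\chi'>C'\log n)+C\,\mathbb E\{D\min(\chi',C'\log n)\}=o(\log n).$$
Here we used dominated convergence and $\mathbb ED<\infty$. Letting $\epsilon\to0$ completes part (a).

### B.3 Partial ties in the global design

Suppose $2\le b\le K$. Every singleton weight is at most $n^{o(1)}$, with equality for the groups in $B$. Each $\pi_j$ is a convex combination of $1/m$ and $w_{\{j\}}/\sum_lw_{\{l\}}$. Thus, for $j\in B$, we have $\pi_j\ge n^{-o(1)}$ and $N_j=n^{1-o(1)}$. In particular,
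$$\Lambda_B=\{(b-1)/2+o(1)\}\log n .$$

By (6), the upper bound in (7) holds with $\beta=(b-1)/2$ for every inferior group. So $N_l=O(\log n)$ for $l\notin B$. If $i$ is the only inferior group, then $\Lambda_G\ge\Lambda_B$ and $\Delta_G\le d_iN_i$ also give the lower bound in (7). This proves $N_i\sim(K+1)\log n/(2d_i)$.

Now let $i,j\in B$ be distinct. Consider the product of the normalized likelihoods on $I^m$. The curvature of $-\log\ell_j$ on $I$ lies between $cN_j$ and $CN_j$. Coordinate $j$ therefore has second moment at most $C/N_j$ about $\hat\theta_j$. For large $n$, $\sum_lV_{\{l\}}$ is at least half the integral of $\prod_l\ell_l$ over $I^m$. Lemma 2(i) and Chebyshev's inequality give, whenever $\hat\theta_j>\hat\theta_i$,
$$\pi_i\le CD\,\frac{N_i^{-1}+N_j^{-1}}{(\hat\theta_j-\hat\theta_i)^2}+\pi_l ,\tag{8}$$
where $l$ is any inferior group. The last term bounds $P_G/m$.

For integers $r\ge2$, define
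$$\mathcal E_n(r)=\{M_{j,k}\ge r\sqrt n\text{ and }M_{i,k}\le0\text{ for all }k\in[n/r,n]\}.$$
By Donsker's theorem, its probability has a positive limit. By the Hewitt–Savage law, it occurs infinitely often almost surely.

Suppose $\boldsymbol\pi(n)\to q$ on an event of positive probability. There $N(n)/n\to q$, and $q$ is supported on $B$. Choose $i$ with $q_i>0$ and another $j\in B$.

- If $q_j>0$, apply (8) along the events $\mathcal E_n(r)$. This gives $q_i\le CD(q_i^{-1}+q_j^{-1})/r^2$ for all large $r$, a contradiction.
- If $q_j=0$, then $N_j=o(n)$ and $\log N_j\sim\log n$. The count $N_j$ passes through every large integer. By the law of the iterated logarithm, $\hat\theta_j-\theta^*\ge c\sqrt{\log\log n/N_j}$ infinitely often, while $\hat\theta_i-\theta^*=O(\sqrt{\log\log n/n})$. Along these times (8) gives $\pi_i\to0$, again a contradiction.

Finally, suppose $N(n)/n\to u_B$ in probability. This would also follow from convergence of $\boldsymbol\pi(n)$ to $u_B$ in probability. Fix $z$ with $\mathbb P(D\le z)>0$. The convergence in Donsker's theorem is mixing, meaning that it persists conditionally on any fixed event of positive probability (Billingsley, 1999, Section 14). Hence $\mathcal E_n(r)\cap\{D\le z\}$ has probability bounded away from zero.

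With probability tending to one, $N_i$ and $N_j$ lie in $[n/(3b),n]$ throughout the time interval $[n/2,n]$. For $r>3b$, (8) and (3) then give, on the event above,
$$N_i(n)-N_i(\lfloor n/2\rfloor)\le Czn/r^2+o_P(n).$$
The left side is $n/(2b)+o_P(n)$, which is a contradiction for large $r$. ∎

### B.4 Misspecified normal models

Section B.1 uses only that $D$ and $\chi$ are finite. In the normal working model, with sample mean $\bar Y_{j,k}$,
$$\ell_{j,k}(x)/\ell_{j,k}(y)=\exp\{k(x-y)(\bar Y_{j,k}-y)-k(x-y)^2/2\}.$$
In the setting of Lemma 1, the strong law makes this at most $e^{-(x-y)^2/2}$ for all large $k$. Each of the finitely many remaining ratios is bounded and integrable in $x$. Thus $D<\infty$ almost surely. Finite variances give $M_{j,k}^2/k=O(\log\log k)$, so $\chi<\infty$ too. This proves the claim in Section 3.

## Appendix C. The exact rate under the null

We prove Theorem 2. Theorem 1(a) gives $\|\boldsymbol\pi(n)-u_G\|\le n^{-1/2+o(1)}$. Hence, almost surely,
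$$N_j=n/m+O(n^{1/2+o(1)}).$$
Put $Z_j(n)=M_j\sqrt{m/(vn)}$, which is $O(\sqrt{\log\log n})$. Uniformly for $|z|\le\log n$,
$$\log\ell_j\big(\theta^*+z\sqrt{m/(vn)}\big)=zZ_j(n)-z^2/2+o(1).$$
The region where some coordinate has $|z|>\log n$ contributes $O(e^{-c\log^2n})$ to each $W_S$. This follows from (2) inside $I$ and from Lemma 1 outside it.

Write $Z=Z(n)$. Continuity of the priors and Gaussian integration yield
$$W_G=g_G(\theta^*)\Big(\frac{2\pi}{vn}\Big)^{1/2}e^{m\bar Z^2/2}\{1+o(1)\},$$
$$W_{\{i\}}=g_1\Big(\frac{2\pi m}{vn}\Big)^{m/2}e^{\|Z\|^2/2}\{p_i(Z)+o(1)\}.$$
Since $P_G\to1$, almost surely
$$n^{K/2}\{\boldsymbol\pi(n)-u_G\}=\kappa\,e^{Q(Z)/2}\{p(Z)-u_G+o(1)\}.\tag{9}$$

For independent, identically distributed variables with exponential moments near zero, centered partial sums can be coupled to a Brownian motion with almost sure error $O(\log k)$ (Komlós et al., 1976). Apply this to each outcome sequence. The bound on $N_j-n/m$ and the Brownian modulus of continuity give
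$$Z(n)=\mathsf B(t)/\sqrt t+O(n^{-1/4+o(1)})$$
uniformly for $t\in[n,n+1]$, where $\mathsf B$ is a standard $m$-dimensional Brownian motion. With (9), this proves the limit law. It also gives $Q(Z(n))=\|\tilde{\mathsf B}(t)\|^2/t+o(1)$ for a standard $K$-dimensional Brownian motion $\tilde{\mathsf B}$.

We use Kolmogorov's test (Itô and McKean, 1965, Section 4.12). For nondecreasing $f\to\infty$, the event that $\|\tilde{\mathsf B}(t)\|>\sqrt t\,f(t)$ for arbitrarily large $t$ has probability zero or one according as $\int^\infty f^Ke^{-f^2/2}\,dt/t$ converges or diverges.

Take $f(t)^2=2\log\{r\psi(\lfloor t\rfloor)\}$ for each rational $r>0$. Then $\limsup e^{Q(Z(n))/2}/\psi(n)$ is zero or infinity according to the series in the theorem. Finally, $\|p(z)-u_G\|$ is bounded, and it is bounded away from zero for large $Q(z)$, because $\min_ip_i(z)\to0$ as $Q(z)\to\infty$. Equation (9) completes the proof. ∎

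## Appendix D. Uniform stability

We prove Theorem 3 by comparison with a noiseless continuous-time trial. Han et al. (2024) use this strategy for upper confidence bound rules. Here the noiseless trial eliminates groups successively.

### D.1 The noiseless trial

Let $F\subseteq G$ contain group 1, and let $\mu_j\le0$ for $j\in F$, with $\mu_1=0$. For nonempty $S\subseteq F$, $z\in\mathbb R$ and $x\in[0,\infty)^F$, put
$$\phi(S,z;x)=|F\setminus S|+\sum_{i\in S}x_i(\mu_i-z)^2+\sum_{j\in F\setminus S}x_j(\mu_j-z)_+^2 .$$
Call $S$ *optimal at $x$* if $(S,z)$ minimizes $\phi(\cdot,\cdot\,;x)$ for some $z$. A *noiseless path* is a function $x(\tau)=\sum_Sy_S(\tau)u_S$ with the following properties. The $y_S$ are continuous, nonnegative and nondecreasing, they sum to $\tau$, and $y_S$ increases only when $S$ is optimal at $x(\tau)$.

**Lemma 4.** *There is at most one noiseless path. It has $x_j(\tau)>0$ for $\tau>0$, and $x_j$ is eventually constant if $\mu_j<0$.*

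*Proof.* Near $x=0$ only $F$ is optimal, so initially $x(\tau)=\tau u_F$.

Suppose all $x_j>0$ and $(S,z)$ is a minimizer. Then $z\le0$, and $S$ contains every $j$ with $\mu_j\ge z$, including group 1. The first-order condition makes $z$ the $x$-weighted mean of $\mu$ over $S$. A group with $\mu_j<z$ is included if $x_j(z-\mu_j)^2<1$ and excluded if this quantity exceeds one. Equality is impossible: the sets with and without $j$ would both have weighted mean $z$, forcing $\mu_j=z$. Therefore
$$S=\{j:x_j(z-\mu_j)_+^2<1\}.$$
So $z$ determines $S$, and the optimal sets are nested.

Suppose that at time $\tau_0>0$ the smallest optimal set is $U$, and $x(\tau_0)$ is constant on $U$. Its minimizer $z_U$ is then the ordinary mean of $\mu$ over $U$. Let $\phi_0$ be the minimum at $\tau_0$, and let $\sigma=\sum_{i\in U}(\mu_i-z_U)^2$. Let $\tau_1$ be the first later time at which some optimal set fails to contain $U$. Continuity gives $\tau_1>\tau_0$.

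For $\tau\in(\tau_0,\tau_1)$, all coordinates in $U$ have increased by the same amount $r>0$. Thus $\phi(U,z_U;x(\tau))=\phi_0+r\sigma$. For $S\supseteq U$,
$$\phi(S,z;x(\tau))\ge\phi(S,z;x(\tau_0))+r\sum_{i\in U}(\mu_i-z)^2\ge\phi_0+r\sigma .$$
Equality forces $z=z_U$ and then $S=U$. Hence $U$ is the only optimal set on this interval, and $x(\tau)=x(\tau_0)+(\tau-\tau_0)u_U$. This also determines $\tau_1$.

If $\tau_1$ is finite, $U$ remains optimal there by continuity. By nesting, the smallest optimal set at $\tau_1$ is a proper subset of $U$, and $x$ is constant on it. Induction determines the path in finitely many phases.

In the last phase, $\phi_0+r\sigma\le\phi(\{1\},0;x)=|F|-1$ for all $r$. So $\sigma=0$, and $\mu$ vanishes on $U$. ∎

### D.2 Convergence to the noiseless trial

Take any sequence of trial sizes $n\to\infty$ and parameters in $\Theta_0^m$. We pass to subsequences freely and relabel so that group 1 is best. Times are rounded down. The estimates below hold with probability tending to one, uniformly over the stated time ranges.

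Let $\omega\to\infty$ be a deterministic horizon. Letting $\epsilon\to0$ slowly in Lemma 3 gives, for all $s\le\omega$ and all $S$,
$$\log w_S=\Lambda_S-\Delta_S+o(\Delta_S+\log\omega).\tag{10}$$
Call $S$ *negligible* if $\Delta_S>(K+4)\log\omega$. Comparison with $\{1\}$ shows that then $P_S\le\omega^{-2}$. If $j\notin S$ and $N_jd_j=O(\log\omega)$, then (5) and (10) imply
$$P_S\le\omega^{-2}+\omega^{o(1)}\,\frac{e^{N_jd_j}}{\min(\bar N_j,\bar N_S)^{1/2}}\,P_{S\cup\{j\}}.\tag{11}$$
In particular, $\pi_j\ge\omega^{-o(1)}$ while $N_jd_j\le1$. By (3), for each fixed $\tau\in(0,1]$,
$$N_j(\tau\omega)\ge\omega^{-o(1)}\min(\omega,1/d_j).\tag{12}$$

Now choose a deterministic scale $\nu\to\infty$ and put $L=\log\nu$. Along a subsequence,
$$(\theta_j-\theta^*)\sqrt{A''(\theta^*)\,\nu/L}\to\mu_j\in[-\infty,0].$$
Let $F=\{j:\mu_j>-\infty\}$.

**Lemma 5.** *The process $N(\tau\nu)/\nu$ converges in probability, uniformly for bounded $\tau$, to the noiseless path on $F$, extended by zero outside $F$. The limit satisfies $x_1(\tau)\ge\tau/m$.*

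*Proof.* Take $\omega=T\nu$ with $T$ fixed. By (12), $N_j(\tau\nu)=\nu^{1-o(1)}$ for $j\in F$ and fixed $\tau>0$.

First consider a set $S$ not containing group 1. At times $s\ge\tau\nu$ with $\bar N_S\ge\sqrt\nu$, (11) with $j=1$ gives $P_S\le\nu^{-1/4+o(1)}$. Over the times with $\bar N_S<\sqrt\nu$, the sum of $P_S$ is $O_P(\sqrt\nu)$. This follows from (3), since each member of $S$ has allocation probability at least $P_S/m$. As $\tau$ is arbitrary, $\sum_{s\le T\nu}P_S=o_P(\nu)$. Hence
$$N_1(\tau\nu)\ge\{\tau/m-o_P(1)\}\nu .$$

Next let $i\notin F$, so that $d_i\nu/L\to\infty$. For every $S\ni i$, (2) gives $\Delta_S\ge c\min(N_i,N_1)d_i$. Once $N_i\ge\delta\nu$, at least $\delta\nu$ patients have been allocated, so $N_1\ge\delta\nu/(2m)$ and all these sets are negligible. Thus $N_i(T\nu)=o_P(\nu)$. By (3), $\sum_{s\le T\nu}P_S=o_P(\nu)$ for $S\not\subseteq F$.

For $S\subseteq F$, groups outside $F$ contribute nothing to $\Delta_S$ when $n$ is large. A quadratic expansion of $d$ at $\theta^*$ gives, uniformly for $s\in[\tau\nu,T\nu]$,
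$$\frac{2\log w_S}{L}=|F|-1-\min_z\phi\big(S,z;N(s)/\nu\big)+o(1).$$
So $P_S\to0$ uniformly over the times at which $S$ misses optimality by a fixed amount.

The linear interpolations of $y_S(\tau)=\nu^{-1}\sum_{s<\tau\nu}P_S(s)$ are Lipschitz and hence tight. Doob's inequality shows that $N(\tau\nu)/\nu-\sum_Sy_S(\tau)u_S\to0$ uniformly in probability. By the preceding paragraphs, every weak limit is a noiseless path. Lemma 4 makes the limit unique and deterministic. ∎

### D.3 Final sample sizes

Fix $j$. If $nd_j/\log n$ is bounded, apply Lemma 5 with $\nu=n$. Then $j\in F$, and $N_j(n)/n\to x_j(1)>0$ in probability.

Otherwise we may assume $nd_j/\log n\to\infty$. Set
$$\nu=\frac{\log(n\sqrt{d_j})}{d_j}.$$
Eventually $n\sqrt{d_j}\ge\sqrt n$, and $d_j$ is bounded. Therefore $d_j\nu\asymp\log n$, $\nu\to\infty$ and $\nu=o(n)$. At this scale $\mu_j<0$, possibly $\mu_j=-\infty$. By Lemmas 4 and 5 there is $\bar x\in[0,\infty)$ such that, for every sufficiently large fixed $T\ge2m$,
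$$N_j(T\nu)=\{\bar x+o_P(1)\}\nu,\qquad N_1(T\nu)\ge T\nu/(2m).$$
We show that
$$N_j(n)/\nu\to\max(\bar x,1)\quad\text{in probability}.\tag{13}$$
Use (10) with $\omega=n$. Fix $\delta\in(0,1)$, and choose $\epsilon>0$ with $(1-\epsilon)(1+\delta)\ge1+\delta/2$.

*Upper bound.* Let $s\ge T\nu$, and let $S\ni j$ be non-negligible. Then $N_1d(\theta^*,t_S)\le(K+4)\log n$, so $(\theta^*-t_S)^2\le Cd_j/T$. For large $T$, (2) gives $t_S>\theta_j$ and $d(\theta_j,t_S)\ge(1-\epsilon)d_j$.

Compare $S$ with $S\setminus\{j\}$, or with $\{1\}$ if $S=\{j\}$. This reduces $\Delta_S$ by at least $(1-\epsilon)d_jN_j$ and reduces $\Lambda_S$ by at most $\frac12\log\bar N_j$. Therefore
$$\pi_j(s)\le Cn^{-2}+n^{o(1)}\bar N_j^{1/2}e^{-(1-\epsilon)d_jN_j}.$$
While $(1+\delta)\nu\le N_j\le(\bar x+3)\nu$, we have $\bar N_j^{1/2}=n^{o(1)}d_j^{-1/2}$. The last term is then at most $n^{-\delta/5}/(nd_j)$. These probabilities sum to $o(\nu)$ over $s\le n$. By (3),
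$$N_j(n)\le\{\max(\bar x,1+\delta)+o_P(1)\}\nu .$$

*Lower bound.* We already have $N_j(n)\ge\{\bar x-o_P(1)\}\nu$. For $s\in[n/2,n]$, (12) gives $N_j\ge n^{-o(1)}/d_j$, and also $N_1\ge\nu$. Suppose $N_j(s)\le(1-\delta)\nu$. Apply (11) to add group 1 where necessary, and then to add group $j$. This gives
$$\sum_{S\not\ni j}P_S\le n^{-1}+n^{o(1)}e^{N_jd_j}\bar N_j^{-1/2}\,\pi_j\le n^{-1}+n^{-\delta/4}\,nd_j\,\pi_j .$$
Since $\sum_{S\ni j}P_S\le m\pi_j$, it follows that
$$\pi_j(s)\ge c\min\{1,\ n^{\delta/4}/(nd_j)\}.$$
If $N_j(n)\le(1-\delta)\nu$, this holds throughout $[n/2,n]$, and the probabilities sum to a quantity of larger order than $\nu$. By (3), that event has probability tending to zero. This proves (13).

Every sequence of sizes and parameters thus has a subsequence along which each $N_j(n)$ is equivalent in probability to a deterministic sequence tending to infinity. Taking $\nu_j(\theta,n)$ to be a median of $N_j(n)$ proves the first assertion of Theorem 3.

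For $K=1$, the noiseless path has $x_j(\tau)=\min(\tau/2,2/\mu_j^2)$, where $2/\mu_j^2=\lim\log\nu/(\nu d_j)$. Substituting this into the two cases above gives (1).

### D.4 Wald statistics

We use the argument of Anscombe (1952). Kolmogorov's maximal inequality and the concentration of $N_j$ give, uniformly in $\theta$,
$$M_{j,N_j}-M_{j,\lfloor\nu_j\rfloor}=o_P(\sqrt{\nu_j}).$$
The variables $M_{j,\lfloor\nu_j\rfloor}$ are independent across groups. On $\Theta_0$ their summands have bounded third moments and variances bounded below, so the central limit theorem holds uniformly.

The delta method shows that the standardized estimates are jointly asymptotically standard normal, for both parameters and means. Each Wald statistic is, up to $o_P(1)$, their inner product with a deterministic unit vector. These vectors converge along subsequences. This proves the remaining assertions. ∎
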